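# Uniform and norm approximation of BV functions: arbitrary metric measure spaces and sharp constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lahti proved that, in a complete doubling space with a Poincaré inequality, every BV function can be approximated in the BV and $L^\infty$ norms by functions whose jump sets have finite Hausdorff measure. We remove the doubling and Poincaré assumptions and strengthen the conclusion: the approximants can be taken piecewise continuous on a partition of finite total perimeter. In Lahti's setting we also remove the variation of a BV function from any prescribed null set, with sharp constants. This gives the exact error of best uniform approximation by functions whose jump set has at most a given measure.

## 1. Introduction

Throughout, $(X,d)$ is a complete separable metric space, $\mu$ is a Borel measure that is finite on bounded sets, and $\Omega\subset X$ is open. Put $\operatorname{lip}f(x)=\inf_{r>0}\operatorname{Lip}(f|_{B(x,r)})$. For open $U$, define
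$$|Dv|(U)=\inf\Big\{\liminf_n\int_U \operatorname{lip}f_n\,d\mu:\ f_n\in \mathrm{Lip}_{\rm loc}(U),\ f_n\to v\text{ in }L^1_{\rm loc}(U)\Big\}.$$
This agrees with the definition by upper gradients used in [L1]; see [APS]. We write $\|v\|_{BV}=\|v\|_{L^1(\Omega)}+|Dv|(\Omega)$ and $P(E,\cdot)=|D\chi_E|$. The density of the part of $|Dv|$ that is absolutely continuous with respect to $\mu$ is denoted by $|\nabla v|$.

We call $X$ a *PI space* if $\mu$ is doubling, with constant $C_d$, and $X$ supports a $(1,1)$-Poincaré inequality. The codimension one Hausdorff measure $\mathcal H$ is defined by covering with balls and using the gauge $\mu(B(x,r))/r$. The lower and upper approximate limits of $v$ are $v^\wedge$ and $v^\vee$. The jump set is $S_v=\{v^\wedge<v^\vee\}$. We put $j_v=v^\vee-v^\wedge$ on $S_v$ and $j_v=0$ elsewhere. A BV function belongs to $SBV$ if $|Dv|\ll\mu$ outside $S_v$.

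### Previous results

The best result on simultaneous BV and uniform approximation known to me is the following.

**Theorem (Lahti [L1, Theorems 1.1 and 5.3]).** *Let $X$ be a PI space, $u\in BV(\Omega)$ and $\delta,\varepsilon>0$. There is $w\in BV(\Omega)$ such that $S_w=\{j_u\ge\delta\}$ up to an $\mathcal H$-null set, and*
$$\|u-w\|_\infty\le10\delta,\qquad \|u-w\|_{BV}\le 2|Du|(\{0<j_u<\delta\})+\varepsilon .$$
*In particular, $u$ is a limit in the BV and $L^\infty$ norms of functions with $\mathcal H(S_w)<\infty$.*

Its proof rests on fine potential theory in PI spaces. Also in PI spaces, [L2] removes the Cantor part with arbitrarily small uniform error, and [LS] approximates BV functions without jumps by continuous functions in the BV norm. In $\mathbb R^n$, SBV functions have piecewise smooth or piecewise affine approximations by De Philippis–Fusco–Pratelli [DFP] and Conti–Focardi–Iurlano [CFI]. Those Euclidean results do not give uniform convergence.

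### New results

**Theorem 1.** *Let $X$ be any metric measure space as above, $u\in BV(\Omega)$ and $\varepsilon>0$. There are $h>0$, a function $q\in BV(\Omega)$ with values in $h\mathbb Z$, a bounded open set $G\subset\Omega$ of finite perimeter, and a bounded continuous $c\in BV(\Omega)$ such that*
$$w=q+c\chi_G\qquad\text{satisfies}\qquad \|u-w\|_{BV}+\|u-w\|_\infty<\varepsilon .$$
*Moreover:*

1. *There is a countable partition $(E_k)$ of $\Omega$ with $\sum_kP(E_k,\Omega)<\infty$ such that, on each $E_k$, $w$ coincides with a function continuous on $\Omega$. The partition is finite if $u$ is bounded.*
2. *If $X$ is a PI space, then $\mathcal H(S_w)<\infty$.*
3. *If $X$ is a PI space, $u\in SBV(\Omega)$ and $|\nabla u|\in L^p$ with $1\le p<\infty$, we can take $c$ Lipschitz and also obtain $\||\nabla(u-w)|\|_{L^p}<\varepsilon$.*

Thus Theorem 1 contains Theorem 1.1 of [L1]. Without the Poincaré inequality, the conclusion $\mathcal H(S_w)<\infty$ can fail (Section 6). Assertion 1 is the form of finiteness of the jump set that survives.

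The approximants in Theorem 1 may have new jumps. The next theorem creates none, and it sharpens Lahti's quantitative statement.

**Theorem 2.** *Let $X$ be a PI space and $u\in BV(\Omega)$. Let $A\subset W\subset\Omega$, with $W$ open, $A$ Borel and $\mu(A)=0$. Suppose that $j_u\le\delta$ $\mathcal H$-a.e. on $A$, where $0\le\delta<\infty$. Let $(\kappa,\Lambda)$ be any one of the following pairs:*

- *(a) $(1,2)$;*
- *(b) $(\frac12,C)$, where $C$ depends only on the doubling and Poincaré constants;*
- *(c) $(\frac12,2)$, if $X=\mathbb R^n$ with Lebesgue measure.*

*For every $\varepsilon>0$ there is $w\in BV(\Omega)$ such that $|Dw|(A)=0$, $|D(u-w)|\ll\mu$ on $\Omega\setminus A$, and*
$$\|u-w\|_\infty\le\kappa\delta+\varepsilon,\qquad \|u-w\|_{BV}\le\Lambda|Du|(A)+\varepsilon .$$
*Furthermore, $j_w=j_u\chi_{\Omega\setminus A}$ $\mathcal H$-a.e., and $|u-w|^\vee=0$ $\mathcal H$-a.e. outside $W$. If $\Lambda=2$, then also $|Dw|(\Omega)\le|Du|(\Omega)+\varepsilon$.*

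With $A=\{0<j_u<\delta\}$, case (a) replaces Lahti's $10\delta$ by $\delta+\varepsilon$ and keeps his BV estimate. Adding to $A$ a null set that carries the Cantor part and misses $S_u$ removes that part at the same time.

The constants are sharp: $\kappa$ cannot be less than $\frac12$, $\Lambda$ cannot be less than $2$, and in general PI spaces $\Lambda=2$ forces $\kappa\ge1$ (Section 6).

**Corollary 3.** *In a PI space, for every $u\in BV(\Omega)$ and $0\le m<\infty$,*
$$\inf\{\|u-w\|_\infty:\ w\in BV(\Omega),\ \mathcal H(S_w)\le m\}=\tfrac12\inf\{\delta\ge0:\ \mathcal H(\{j_u>\delta\})\le m\}.$$

The main ingredient of Theorem 1 is an inequality for the perimeter measures of a partition (Lemma 6). It yields a convergence property of staircase approximations (Proposition 7), which replaces the structure theory of the jump set. Smoothing by partitions of unity, staircase approximation through the coarea formula, and averaging Riemann sums over shifts are classical devices.

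## 2. Preliminaries

We use the following standard facts for functions of finite variation in an open set $U$; see [M, AD, APS]. They need neither doubling nor a Poincaré inequality.

**(F1)** $|Dv|$ extends to a finite Radon measure, and it is local on open sets. It is subadditive and absolutely homogeneous in $v$, and does not increase under truncation. For locally Lipschitz $f$, $|Df|\le(\operatorname{lip}f)\mu$.

**(F2)** For Borel $B$, $|Dv|(B)=\int_{\mathbb R}P(\{v>t\},B)\,dt$.

**(F3)** For $\gamma>0$ there is $f\in\mathrm{Lip}_{\rm loc}(U)$ with $\|f-v\|_{L^1(U)}<\gamma$ and $\int_U\operatorname{lip}f\,d\mu<|Dv|(U)+\gamma$. If $a\le v\le b$, we may take $a\le f\le b$. Consequently the variation in $U$ is lower semicontinuous when $\|v_n-v\|_{L^1(U)}\to0$, and $BV(U)$ is complete.

To get the global $L^1$ bound in (F3), start from an almost optimal sequence $f_n$. Take a countable, locally finite Lipschitz partition of unity $\zeta_i$, subordinate to balls on which $f_n\to v$ in $L^1$. Pass to a subsequence along which every $\int\zeta_i\operatorname{lip}f_n\,d\mu$ converges. Then $f=\sum\zeta_if_{n_i}$ works for large $n_i$, by Fatou's lemma and the bound $\operatorname{lip}f\le\sum(\zeta_i\operatorname{lip}f_{n_i}+|f_{n_i}-v|\operatorname{lip}\zeta_i)$.

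**(F4)** For locally Lipschitz $f$, $|D(fv)|\le|f|\,|Dv|+|v|(\operatorname{lip}f)\mu$. For bounded $v,w$, $|D(vw)|\le\|v\|_\infty|Dw|+\|w\|_\infty|Dv|$.

For a compact set $K\subset U$, a *cutoff for $K$ in $U$* is a Lipschitz function $\eta:X\to[0,1]$ that equals $1$ near $K$ and has bounded support contained in $U$.

**Lemma 4.** *Let $K\subset U$ be compact and nonempty, let $v\in BV(U)$ take values in $[a,b]$, and let $\gamma>0$. There is $g\in BV(U)$, with values in $[a,b]$ and locally Lipschitz in $U\setminus K$, such that*
$$|D(g-v)|(K)=0,\qquad \|g-v\|_{L^1(U)}\le\gamma,\qquad |D(g-v)|(U)\le8|Dv|(U\setminus K)+\gamma.$$

*Proof.* Let $\rho=d(\cdot,K)$ and $\theta_i=\min\{1,(2-2^i\rho)_+\}$. The functions $\zeta_0=1-\theta_1$ and $\zeta_i=\theta_i-\theta_{i+1}$, $i\ge1$, form a locally finite partition of unity on $U\setminus K$. Their supports in $U$ lie in the open sets
$$U_0=U\cap\{\rho>\tfrac14\},\qquad U_i=U\cap\{2^{-i-2}<\rho<2^{-i+2}\}.$$
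Each point belongs to at most four of these sets.

By (F3) and (F4), there are locally Lipschitz $f_i:U_i\to[a,b]$ such that $e_i=\zeta_i(f_i-v)$ satisfies
$$\|e_i\|_{L^1}\le2^{-i-1}\gamma,\qquad |De_i|(U)\le2|Dv|(U_i)+2^{-i-1}\gamma .$$
The series $\sum e_i$ converges in $BV(U)$, and each term vanishes near $K$. Put $g=v+\sum e_i$. Outside $K$ this equals $\sum\zeta_if_i$, and all the assertions follow. ∎

**Lemma 5.** *Let $K\subset\Omega$ be compact. Let $g\in BV(\Omega)$ be locally Lipschitz outside $K$, with $|g|\le M$. For $\gamma>0$ there is $f\in\mathrm{Lip}_{\rm loc}(\Omega)$ with $|f|\le M$ and $\|f-g\|_{BV}\le2|Dg|(K)+\gamma$.*

*Proof.* Choose an open $U$ with $K\subset U\subset\Omega$ and $|Dg|(U\setminus K)<\gamma/4$, and a cutoff $\eta$ for $K$ in $U$. Put $f=g+\eta(\varphi-g)$, where $\varphi:U\to[-M,M]$ is a sufficiently good approximation of $g$ from (F3). The estimate follows from (F4). ∎

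## 3. Level sets in an arbitrary space

Write $\wedge$ and $\vee$ for the minimum and maximum of two measures.

**Lemma 6.** *Let $L_0,\dots,L_N$ be a partition of $\Omega$ into sets of finite perimeter, and let $E=\bigcup_{i\in I}L_i$. Then*
$$\Big(\sum_{i\in I}P(L_i,\cdot)\Big)\wedge\Big(\sum_{i\notin I}P(L_i,\cdot)\Big)\le P(E,\cdot).$$

*Proof.* Call the two sums $\nu_1$ and $\nu_0$. Fix an open $U\subset\Omega$. By (F3), choose locally Lipschitz $f_n:U\to[0,1]$ with $\|f_n-\chi_E\|_{L^1(U)}\to0$ and $\int_U\operatorname{lip}f_n\,d\mu\to P(E,U)$. For any set $L$ of finite perimeter, lower semicontinuity and (F4), applied to $f_n\chi_L$, give
$$P(L\cap E,U)\le\liminf_n\Big(\int_Uf_n\,dP(L,\cdot)+\int_{U\cap L}\operatorname{lip}f_n\,d\mu\Big).\tag{1}$$
The same holds for $L\setminus E$ with $1-f_n$ in place of $f_n$.

Use the first inequality for $L=L_i$ with $i\in I$, use the second for $i\notin I$, and add. Since the $L_i$ are disjoint,
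$$(\nu_1+\nu_0)(U)\le\liminf_n\Big(\int_Uf_n\,d\nu_1+\int_U(1-f_n)\,d\nu_0\Big)+P(E,U)\le(\nu_1\vee\nu_0)(U)+P(E,U).$$
As $\nu_1+\nu_0=\nu_1\vee\nu_0+\nu_1\wedge\nu_0$, the claim holds on open sets. It extends to Borel sets by outer regularity. ∎

For $h>0$ and $\tau\in(0,1)$, define
$$Q_{h,\tau}(t)=h\lceil t/h-\tau\rceil,\qquad R_{h,\tau}(t)=t-Q_{h,\tau}(t).$$
The function $R_{h,\tau}$ is $h$-periodic, and $|R_{h,\tau}|\le h$.

For $v\in BV(\Omega)$, let $F_v(t)=\chi_{\{v>t\}}$ if $t>0$ and $F_v(t)=-\chi_{\{v\le t\}}$ if $t<0$. By (F2), $\int\|F_v(t)\|_{BV}\,dt=\|v\|_{BV}$. Also
$$Q_{h,\tau}(v)=h\sum_{k\in\mathbb Z}F_v(h(k+\tau)),\tag{2}$$
and this series converges absolutely in $BV$ for a.e. $\tau$. For Borel $B\subset\Omega$, (2) and (F2) give
$$\int_0^1|DR_{h,\tau}(v)|(B)\,d\tau\le|Dv|(B)+\int_0^1h\sum_kP(\{v>h(k+\tau)\},B)\,d\tau=2|Dv|(B).\tag{3}$$
It suffices to read the left side as an upper integral. Since $\int_0^1|R_{h,\tau}(t)|\,d\tau\le\min\{h,2|t|\}$, dominated convergence also gives
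$$\lim_{h\to0}\int_0^1\|R_{h,\tau}(v)\|_{L^1}\,d\tau=0.\tag{4}$$

Fix a finite Borel measure $\lambda$ on $\Omega$. Let $[v]$ be the total mass of the part of $|Dv|$ that is absolutely continuous with respect to $\lambda$. This is a seminorm on $BV(\Omega)$, and $[v]\le\|v\|_{BV}$.

**Proposition 7.** *Let $u\in BV(\Omega)$ and $\gamma>0$. There are integer powers of two $h_i\le2^{-i}$ and numbers $\tau_i\in(0,1)$ such that $s_i=Q_{h_i,\tau_i}(u)\in BV(\Omega)$ and $[s_i-s_{i+1}]<2^{-i}\gamma$ for all $i\ge1$.*

*Proof.* Let $Y$ be the Banach space obtained by completing $BV(\Omega)/\{[v]=0\}$ in the norm $[\cdot]$. Write $F=F_u$. The set $T=\{t\ne0:F(t)\in BV(\Omega)\}$ has full measure. We first show that $F:T\to Y$ is Bochner integrable.

*The range is separable.* Suppose not. Then there are $\sigma>0$ and an uncountable $T'\subset T$ with $[F(t)-F(t')]\ge\sigma$ for all distinct $t,t'\in T'$. Let $p_t$ be the density of the $\lambda$-absolutely continuous part of $P(\{u>t\},\cdot)$. Since $L^1(\lambda)$ is separable, there are $p\in L^1(\lambda)$ and distinct $t_n\in T'$ with $\|p_{t_n}-p\|_{L^1(\lambda)}\le2^{-n}$. Thus all the $p_{t_n}$ are bounded by the single function
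$$\Phi=|p|+\sum_n|p_{t_n}-p|\in L^1(\lambda).$$

Take $N$ of these levels and relabel them as $t_1<\dots<t_N$. Put $t_0=-\infty$, $t_{N+1}=\infty$ and $L_k=\{t_k<u\le t_{k+1}\}$ for $0\le k\le N$. Let $\ell_k$ be the density of the $\lambda$-absolutely continuous part of $P(L_k,\cdot)$. At $\lambda$-a.e. point, subadditivity gives $\ell_k\le2\Phi$, and Lemma 6 gives
$$\min\Big\{\sum_{i<k}\ell_i,\ \sum_{i\ge k}\ell_i\Big\}\le\Phi\qquad(1\le k\le N).$$
At such a point, let $m\in\{0,\dots,N\}$ be the largest index with $\sum_{i<m}\ell_i\le\Phi$. Then $\sum_{i>m}\ell_i\le\Phi$, and so $\sum_i\ell_i\le4\Phi$. Therefore
$$(N-1)\sigma\le\sum_{k=1}^{N-1}[F(t_k)-F(t_{k+1})]=\sum_{k=1}^{N-1}\int\ell_k\,d\lambda\le4\int\Phi\,d\lambda .$$
This is impossible for large $N$.

*Measurability.* The map $F:\mathbb R\setminus\{0\}\to L^1(\Omega)$ is right-continuous, hence Borel. Fix $v\in BV(\Omega)$. By lower semicontinuity, $t\mapsto|D(F(t)-v)|(B)$ is Borel for open $B$. In particular $T$ is Borel. By the $\pi$–$\lambda$ theorem, the same function is Borel on $T$ for every Borel $B$. If $\mathcal A$ is a countable algebra generating the Borel sets, then
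$$[z]=\sup_{n\in\mathbb N}\ \inf_{B\in\mathcal A}\big(|Dz|(B)+n\lambda(\Omega\setminus B)\big),$$
because the infimum is the mass of $|Dz|\wedge n\lambda$. Thus $t\mapsto[F(t)-v]$ is Borel. Together with separability, this shows that $F$ is strongly measurable. Since $\int[F(t)]\,dt\le\|u\|_{BV}$, we have $F\in L^1(\mathbb R;Y)$.

*Riemann sums.* Every $F\in L^1(\mathbb R;Y)$ satisfies
$$\lim_{h\to0}\int_0^1\Big\|h\sum_kF(h(k+\tau))-\int_{\mathbb R}F\Big\|_Y\,d\tau=0.$$
Indeed, this is clear on the dense subspace $C_c(\mathbb R;Y)$, and the integral is a seminorm in $F$ bounded by $2\|F\|_{L^1}$. By (2), we can therefore choose $h_i$ and $\tau_i$ so that $s_i\in BV(\Omega)$ and $\|s_i-\int F\|_Y<2^{-i-1}\gamma$. ∎

## 4. Proof of Theorem 1

Put $\lambda=|Du|$ and fix $0<\gamma<\varepsilon/13$.

**Step 1: approximation on a compact set.** We find a compact $K\subset\Omega$, a bounded continuous $c\in BV(\Omega)$, and a function $s\in BV(\Omega)$ with values in $2^{-k_0}\mathbb Z$ for some $k_0$, such that
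$$\lambda(\Omega\setminus K)\le2\gamma,\qquad |D(u-s-c)|(K)\le3\gamma.\tag{5}$$

Take $s_i$ from Proposition 7 and put $s=s_1$. A single $\lambda$-null Borel set carries the $\lambda$-singular parts of all the measures $|D(s_i-s_{i+1})|$. Choose a compact $K$ in its complement with $\lambda(\Omega\setminus K)<\gamma$. Then
$$|D(s_i-s_{i+1})|(K)<2^{-i}\gamma .$$
If $K$ is empty, take $c=0$.

Otherwise, apply Lemma 4 to $u-s_i$. This gives $g_i\in BV(\Omega)$, locally Lipschitz outside $K$, with $|g_i|\le h_i$ and $|D(u-s_i-g_i)|(K)=0$. Hence $|D(g_i-g_{i+1})|(K)<2^{-i}\gamma$. By Lemma 5 we can write
$$g_i-g_{i+1}=f_i+e_i,\qquad f_i\in\mathrm{Lip}_{\rm loc}(\Omega),\qquad |f_i|\le h_i+h_{i+1},\qquad \|e_i\|_{BV}\le3\cdot2^{-i}\gamma .$$
The series $c=\sum f_i$ converges uniformly, so $c$ is bounded and continuous. The series $\sum e_i$ converges in $BV$. Its sum is $g_1-c$, because $g_i\to0$ uniformly. Thus $c\in BV(\Omega)$ and $\|g_1-c\|_{BV}\le3\gamma$, which proves (5).

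**Step 2: from (5) to a global approximation.** Put $e=u-s-c$ and $G=\{d(\cdot,K)<r\}$, with $G=\emptyset$ if $K=\emptyset$. By (F2), $G$ has finite perimeter for a.e. $r$. Choose such an $r$ so small that $\overline G\subset\Omega$ and $|De|(\overline G)\le4\gamma$. For $h=2^{-k}$ with $k\ge k_0$, set
$$q=Q_{h,\tau}(u-c\chi_G),\qquad w=q+c\chi_G .$$
By (F4), $c\chi_G\in BV(\Omega)$, so $q\in BV(\Omega)$ for a.e. $\tau$. Since $s$ takes values in $h\mathbb Z$, periodicity gives
$$u-w=R_{h,\tau}(u-c\chi_G)=\chi_GR_{h,\tau}(e)+(1-\chi_G)R_{h,\tau}(u).$$
Thus $\|u-w\|_\infty\le h$. By locality and (F4),
$$|D(u-w)|(\Omega)\le|DR_{h,\tau}(e)|(\overline G)+|DR_{h,\tau}(u)|(\Omega\setminus G)+2hP(G,\Omega).$$
By (3) and (4), the average of $\|u-w\|_{BV}$ over $\tau$ is at most $12\gamma+o(1)$ as $h\to0$. A small $h$ and a suitable $\tau$ give the required estimate.

**Step 3: assertion 1.** Let $L_k=\{q=kh\}$. By (F2), $\sum_kP(L_k,\Omega)\le2|Dq|(\Omega)/h$. Inequality (1) holds for any two sets of finite perimeter. Summing it with $E=G$ gives
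$$\sum_kP(L_k\cap G,\Omega)\le\sum_kP(L_k,\Omega)+P(G,\Omega)<\infty,$$
and the same holds for the sets $L_k\setminus G$. On these sets $w$ equals $kh+c$ and $kh$, respectively. If $u$ is bounded, only finitely many $k$ occur.

**Facts about PI spaces.** For the rest of this section and in Section 5, $X$ is a PI space. In particular, closed bounded sets are compact. Let $\partial^*E$ be the set where both $E$ and its complement have positive upper density. The following facts hold for $v\in BV(\Omega)$ and $E$ of finite perimeter, with $\alpha>0$ depending only on the PI constants.

- **(P1)** In $\Omega$, $\alpha\mathcal H|_{\partial^*E}\le P(E,\cdot)\le C_d\mathcal H|_{\partial^*E}$ [A, Theorem 5.3], [AMP, Theorem 4.6]. Sets of finite $\mathcal H$-measure are $\mu$-null, so $P(E,\cdot)\perp\mu$. With (F2), we also get $|Dv|\ll\mathcal H$ and $|Dv|(\{v^\wedge=v^\vee=0\})=0$.
- **(P2)** For Borel $B$, $\alpha\int_Bj_v\,d\mathcal H\le|Dv|(B)$. If $B$ is $\sigma$-finite for $\mathcal H$, then $|Dv|(B\setminus S_v)=0$ [AMP, Theorem 5.3]. In particular $\mathcal H(\{j_v>t\})<\infty$ for $t>0$, and $\mu(S_v)=0$.
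- **(P3)** $v^\wedge$ and $v^\vee$ are finite $\mathcal H$-a.e. [KKST, Lemma 3.2]. If $v_n\to v$ in $BV(X)$, then along a subsequence $v_n^\wedge\to v^\wedge$ and $v_n^\vee\to v^\vee$ $\mathcal H$-a.e. [LS, Lemma 4.2].
- **(P4)** For compact $K\subset\Omega$ there are Lipschitz functions $c$, compactly supported in $\Omega$, with $\mu(K\cap\{v\ne c\})$ arbitrarily small. This follows, using cutoffs and McShane's extension, from the a.e. inequality $|v(x)-v(y)|\le Cd(x,y)(\mathcal M|Dv|(x)+\mathcal M|Dv|(y))$ for $v\in BV(X)$ [LT]. Here the maximal function $\mathcal M|Dv|$ is finite a.e.

**Step 4: assertion 2.** Since $c$ is continuous, $S_w\subset S_q\cup\partial^*G$. Also $j_q\ge h$ on $S_q$. Both sets have finite $\mathcal H$-measure by (P1) and (P2).

**Step 5: assertion 3.** The finite measure $|\nabla u|^p\mu$ is absolutely continuous with respect to $\lambda$. We may therefore take $\gamma$ so small that $\lambda(B)\le2\gamma$ implies $\||\nabla u|\|_{L^p(B)}<\varepsilon/2$.

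Denote the objects from Step 1 by $K_0,s,c_0$, and recall that $\lambda(\Omega\setminus K_0)<\gamma$. By (F2) and (P1), $|Ds|$ is carried by a $\mu$-null Borel set $Z$.

Take $c$ from (P4), applied to $u$ and $K_0$, and put $H=\{(u-c)^\wedge=(u-c)^\vee=0\}$. This set contains a.e. point of $\{u=c\}$. Since $\lambda\ll\mu$ outside $S_u$, we can choose $c$ and then a compact set
$$K\subset(K_0\cap S_u)\cup\big((K_0\cap H)\setminus Z\big)$$
with $\lambda(\Omega\setminus K)\le2\gamma$. On $S_u$, both $|Dc|$ and $|Dc_0|$ vanish by (P2). On $H\setminus Z$, $|D(u-s-c)|$ vanishes by (P1). So (5) holds for $K,s,c$.

Apply Step 2 to this triple. The measures $|Dq|$ and $P(G,\cdot)$ are singular with respect to $\mu$. Hence $|\nabla(u-w)|=|\nabla(u-c\chi_G)|$. This vanishes a.e. on $K$, and by (F4) it is at most $|\nabla u|+\operatorname{Lip}(c)\chi_G$ elsewhere. Therefore
$$\||\nabla(u-w)|\|_{L^p}<\varepsilon/2+\operatorname{Lip}(c)\,\mu(G\setminus K)^{1/p}.$$
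This is less than $\varepsilon$ if $r$ is chosen small enough in Step 2. ∎

## 5. Proof of Theorem 2 and Corollary 3

Put $\lambda=|Du|$ and $C_1=C_d^2$. We prove case (b) with $C=2+C_1/\alpha$.

Let $K$ be a compact subset of an open set $U$, with $\mathcal H(K)<\infty$. For every $\gamma>0$ there is a cutoff for $K$ in $U$ with
$$\int\operatorname{lip}\eta\,d\mu\le C_1\mathcal H(K)+\gamma.\tag{6}$$
To see this, cover $K$ by finitely many small balls $B(x_i,r_i)$ that meet $K$ and satisfy $\sum\mu(B(x_i,r_i))/r_i\le\mathcal H(K)+\gamma/C_1$. Then take $\eta=\max_i\min\{1,(2-d(\cdot,x_i)/r_i)_+\}$.

Let $A'$ be the set of points of $A$ where $u^\wedge,u^\vee$ are finite and $j_u\le\delta$. By (P1) and (P3), $\lambda(A\setminus A')=0$.

Say that $z\in BV(\Omega)$ *extracts* a Borel set $B\subset A$ if:

- $z$ is a BV limit of functions with compact support in $W$;
- $|D(u-z)|(B)=0$;
- $|Dz|\ll\mu$ on $\Omega\setminus B$.

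Since $\mu(A)=0$, this property persists when a $\lambda$-null Borel subset of $A$ is added to $B$. For the same reason, if the $z_i$ extract disjoint sets $B_i$ and $\sum\|z_i\|_{BV}<\infty$, then $\sum z_i$ extracts $\bigcup B_i$.

For compact $K\subset A$, a *patch for $K$* is a function $z\in BV(\Omega)$ with compact support in $W$ that is locally Lipschitz outside $K$ and satisfies $|D(u-z)|(K)=0$. A patch for $K$ extracts $K$.

**Lemma 8.** *Let $B\subset A'$ be Borel, with $j_u\le\beta$ on $B$, and let $\sigma>0$. Up to a $\lambda$-null set, $B$ is a countable union of disjoint compact sets $K\subset B$ with the following property. For every open $V\supset K$ and every $\gamma>0$, there is a patch $z$ for $K$, supported in $V$, with*
$$|z|\le\kappa\beta+\sigma,\qquad \|z\|_{BV}\le\Lambda\lambda(K)+\gamma .$$

*Proof.* Put $\theta=\sigma/4$. Partition $B$ according to the numbers $a,b\in\theta\mathbb Z$ for which
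$$a<u^\wedge\le a+\theta,\qquad b-\theta\le u^\vee<b .$$
Fix a nonempty piece. On it, $b-a-2\theta\le j_u\le\beta$. Let $v=\min\{b,\max\{a,u\}\}$. The function $u-v$ has approximate limit $0$ on the piece, so $|D(u-v)|$ vanishes there by (P1).

Exhaust the piece, up to a $\lambda$-null set, by disjoint nonempty compact sets $K$. In case (c), the radial mollifications $v_k$ of $v$ converge $\mathcal H$-a.e. to $(v^\wedge+v^\vee)/2$ [AFP, Corollary 3.80]. By Egorov's theorem we may then also require uniform convergence on each $K$.

Fix $K$, $V$ and $\gamma$. Choose an open $U$ with $K\subset U\subset V\cap W$ and $\lambda(U\setminus K)+\mu(U)<\gamma$. Choose a cutoff $\eta$ for $K$ in $U$, satisfying (6) if $\mathcal H(K)<\infty$. Lemma 4, applied to $v$ in $U$, gives $g:U\to[a,b]$, locally Lipschitz outside $K$, with
$$|D(g-v)|(K)=0,\qquad |Dg|(U)\le\lambda(K)+10\gamma,\qquad \int|g-v|\operatorname{lip}\eta\,d\mu\le\gamma .$$
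Let $f$ be locally Lipschitz near $\operatorname{spt}\eta$. Since $\mu(K)=0$, we have $|Df|(K)=0$. Hence $z=\eta(g-f)$ is a patch for $K$, and by (F4),
$$|Dz|(\Omega)\le\lambda(K)+11\gamma+\int\eta\operatorname{lip}f\,d\mu+\int|v-f|\operatorname{lip}\eta\,d\mu.\tag{7}$$
It remains to choose $f$.

*Case (a).* By (F3), choose $f:U\to[a,b]$ so that the two integrals in (7) total at most $\lambda(K)+3\gamma$. Then $|z|\le b-a\le\beta+2\theta$.

*Case (b).* If $b-a\le4\theta$, the preceding choice gives $|z|\le\sigma$. Otherwise $j_u\ge(b-a)/2$ on $K$, so (P2) gives $\frac{b-a}2\mathcal H(K)\le\lambda(K)/\alpha$. Take $f=(a+b)/2$. Then $|z|\le(b-a)/2\le\beta/2+\theta$. By (6), the integrals in (7) total at most $C_1\lambda(K)/\alpha+(b-a)\gamma/2$.

*Case (c).* Take $f=v_k$ with $k$ large. Then $\int\eta|\nabla v_k|\,dx\le|Dv|(U)$, and the integrals in (7) total at most $\lambda(K)+3\gamma$. Uniform convergence gives $|f-(a+b)/2|<\theta$ on $K$, and hence near $K$. So near $K$,
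$$|z|\le M:=(b-a)/2+\theta\le\beta/2+2\theta .$$
Truncate $z$ at $\pm M$. This does not change $z$ near $K$ and does not increase its variation.

In every case $\|z\|_{L^1}\le(\kappa\beta+\sigma)\gamma$. Since $\gamma$ is arbitrary, the lemma follows. ∎

The next lemma combines infinitely many patches without increasing the uniform bound.

**Lemma 9.** *Let $B\subset A'$ be Borel, with $j_u\le\beta$ on $B$. Assume that $\beta=0$ or $\mathcal H(B)<\infty$. For all $\sigma,\gamma>0$ there is $z$ extracting $B$ with $|z|\le\kappa\beta+\sigma$ and $\|z\|_{BV}\le\Lambda\lambda(B)+\gamma$.*

*Proof.* Suppose first that $\beta=0$. Apply Lemma 8 with $\sigma/2$. Select finitely many of the compact sets that together carry at least half of $\lambda(B)$, and choose patches for them with disjoint supports. Their sum is bounded by $\sigma/2$. Repeat on the remaining part of $B$ with $\sigma/4$, then with $\sigma/8$, and so on. Choose the errors in the norm bounds to total at most $\gamma$. The sum of all the patches is the required function.

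Now suppose that $\mathcal H(B)<\infty$. Put $M=\kappa\beta+\sigma$, and let $K_1,K_2,\dots$ be given by Lemma 8. Choose $N$ with $MC_1\sum_{n>N}\mathcal H(K_n)<\gamma$. Adding patches with disjoint supports, we get a patch $Z_N$ for $K_1\cup\dots\cup K_N$ with
$$|Z_N|\le M,\qquad \|Z_N\|_{BV}\le\Lambda\sum_{n\le N}\lambda(K_n)+\gamma .$$

Let $n>N$, and suppose that $Z_{n-1}$ is a patch for $K_1\cup\dots\cup K_{n-1}$ with $|Z_{n-1}|\le M$. Both $\mu$ and $|DZ_{n-1}|$ vanish on $K_n$. So there is an open $U$ with $K_n\subset U\subset W$, disjoint from the earlier $K_i$, such that
$$M\mu(U)+|DZ_{n-1}|(U)<2^{-n}\gamma .$$
By (6), choose a cutoff $\eta$ for $K_n$ in $U$ with $M\int\operatorname{lip}\eta\,d\mu\le MC_1\mathcal H(K_n)+2^{-n}\gamma$. By Lemma 8, choose a patch $z_n$ for $K_n$, with error $2^{-n}\gamma$, supported in the interior of $\{\eta=1\}$. Define
$$Z_n=(1-\eta)Z_{n-1}+z_n .$$
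At each point at most one of the two terms is nonzero, so $|Z_n|\le M$. Also $Z_n=z_n$ near $K_n$, and $Z_n=Z_{n-1}$ near the earlier $K_i$. Thus $Z_n$ is a patch for $K_1\cup\dots\cup K_n$. By (F4),
$$\|Z_n-Z_{n-1}\|_{BV}\le\Lambda\lambda(K_n)+MC_1\mathcal H(K_n)+3\cdot2^{-n}\gamma .$$
So $Z_n$ converges in $BV$, or the construction ends after finitely many steps. The resulting function extracts $B$, is bounded by $M$, and has norm at most $\Lambda\lambda(B)+5\gamma$. Replace $\gamma$ by $\gamma/5$. ∎

*Proof of Theorem 2.* Put $\sigma=\varepsilon/5$ and split $A'$ into the sets in the table. All but the last have finite $\mathcal H$-measure by (P2), so Lemma 9 applies to each.

| Set | Uniform bound from Lemma 9 |
|---|---|
| $A'\cap\{j_u>\sigma\}$ | $\kappa\delta+\sigma$ |
| $A'\cap\{2^{-m}\sigma<j_u\le2^{1-m}\sigma\}$, $m\ge1$ | $3\cdot2^{-m}\sigma$ |
| $A'\cap\{j_u=0\}$ | $\sigma$ |

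Choose the errors in the norm bounds to total at most $\varepsilon$. The sum $z$ of the resulting functions extracts $A$ and satisfies
$$\|z\|_\infty\le\kappa\delta+\varepsilon,\qquad \|z\|_{BV}\le\Lambda\lambda(A)+\varepsilon .$$
Then $w=u-z$ satisfies the main assertions.

By (P2), $\mathcal H(S_w\cap A)=0$. Since $\mu(S_z)=0$, we have $|Dz|(S_z\setminus A)=0$, and so $\mathcal H(S_z\setminus A)=0$. By (P3), $z$ has a finite approximate limit $\mathcal H$-a.e. outside $A$, and $j_w=j_u$ at those points.

The zero extension of $z$ is a limit in $BV(X)$ of functions compactly supported in $W$. Hence (P3) gives $|z|^\vee=0$ $\mathcal H$-a.e. outside $W$.

Finally, $|Dz|(A)=\lambda(A)$. So when $\Lambda=2$,
$$|Dw|(\Omega)\le\lambda(\Omega\setminus A)+|Dz|(\Omega)-\lambda(A)\le\lambda(\Omega)+\varepsilon.\qquad∎$$

*Proof of Corollary 3.* If $\|u-w\|_\infty=t<\infty$, then $w^\vee\ge u^\vee-t$ and $w^\wedge\le u^\wedge+t$. Hence
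$$\{j_u>2t\}\subset S_w,\tag{8}$$
which proves "$\ge$". Conversely, suppose that $\mathcal H(\{j_u>\delta\})\le m$. Theorem 2(b), with $A=\{0<j_u\le\delta\}$, gives $w$ with $\mathcal H(S_w)\le m$ and $\|u-w\|_\infty\le\delta/2+\varepsilon$. ∎

## 6. Sharpness

**The constant $\kappa=\frac12$.** Let $\delta$ be the $\mathcal H$-essential supremum of $j_u$ on $A$. By (8), every $w$ with $\mathcal H(S_w\cap A)=0$ satisfies $\|u-w\|_\infty\ge\delta/2$. Thus $\frac12$ is optimal for each individual $u$ and $A$.

**The constant $\Lambda=2$.** Let $\Omega=\mathbb R^n$, let $u$ be the indicator of a cube, and let $A$ be one face. If $|Dw|(A)=0$, then $z=u-w$ satisfies $Dz=Du$ on $A$. The vector measure $Dz$ has total integral zero. So $|Dz|(\mathbb R^n\setminus A)\ge|Dz(A)|=|Du|(A)$, and $|Dz|(\mathbb R^n)\ge2|Du|(A)$.

**The pair $(1,2)$ in PI spaces.** Give $\mathbb R$ the measure with density $1$ on $(-\infty,0)$ and density $2$ on $(0,\infty)$. This is a PI space. Take $u(x)=(1-x)\chi_{(0,1)}(x)$ and $A=\{0\}$. Then $\delta=1$, and $|Du|(A)=1$ because the jump can be smoothed on the left.

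If $w\in BV(\mathbb R)$ has no jump at $0$, then $z=u-w$ satisfies $z(0+)-z(0-)=1$ and tends to $0$ at infinity. Thus
$$|Dz|(\mathbb R)\ge|z(0-)|+1+2|z(0+)|\ge2+|z(0+)| .$$
The bound $|Dz|(\mathbb R)\le2+\varepsilon$ forces $|z(0+)|\le\varepsilon$, and so $\|z\|_\infty\ge1-\varepsilon$. Hence $\kappa$ cannot be lowered in case (a).

**Finite Hausdorff measure fails without the Poincaré inequality.** Take $X=\mathbb R$ with $d(x,y)=|x-y|^{1/2}$ and Lebesgue measure. This space is complete and doubling. Smooth functions have $\operatorname{lip}f=0$, so $BV=L^1$. The measure $\mathcal H$ is comparable to Euclidean $\frac12$-dimensional Hausdorff measure.

Let $u$ be the indicator of the union of the odd-generation gaps of the ternary Cantor set $\mathcal C$. At each point of $\mathcal C$, both this union and its complement have positive upper density. So $j_u=1$ on $\mathcal C$. By (8), $\|u-w\|_\infty<\frac12$ implies $\mathcal C\subset S_w$. Since $\log2/\log3>\frac12$, it follows that $\mathcal H(S_w)=\infty$.
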